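\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{Ran}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Long-range random operators]{Absence of absolutely continuous spectrum
for long-range random operators in one dimension}
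\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B80. Secondary 47A40, 47A55, 82B44}
\keywords{Anderson--Bernoulli model, long-range hopping, absolutely continuous
spectrum, trace class perturbations}

\begin{abstract}
We study a self-adjoint convolution operator on $\ell^2(\Z)$, possibly of
infinite range, plus a bounded i.i.d.~potential with an arbitrary
non-degenerate distribution. If the symbol is even and its Cayley transform is
absolutely continuous, we show that the spectrum is almost surely purely
singular. This covers two-valued potentials of any strength, with hopping
$|n|^{-r}$ for every $r>0$ or with any power of the discrete Laplacian. For
symbols that need not be even we show, under a trace class condition, that the
multiplicity of the absolutely continuous spectrum is the modulus of the
winding number of the Cayley transform.

The proofs use neither transfer matrices nor regularity of the distribution.
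\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{itemize}
\item[$\delta_j$] The standard basis of $\ell^2=\ell^2(\Z)$.
\item[$S$, $X$] The shift and the position operator, $S\delta_j=\delta_{j+1}$,
$X\delta_j=j\delta_j$.
\item[$\chi$] The indicator of $\{j\ge0\}$, and the corresponding projection in
$\ell^2$.
\item[$\hat f$] The Fourier transform, $\hat f(k)=\sum_j f(j)e^{ijk}$,
$k\in\R/2\pi\Z$.
\item[$\mathfrak m$] Lebesgue measure of total mass $1$ on the unit circle.
\item[$\fS_1$] The ideal of trace class operators.
\item[$\cH_\ac$] The absolutely continuous (a.c.) subspace of a self-adjoint or
unitary operator; $P_\ac$ is the projection onto it.
\end{itemize}

We write a.e.~for Lebesgue measure and a.s.~for the law of the potential. A
vector is called cyclic if no proper reducing subspace contains it.

\section{Introduction and main results}

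Let $h$ be a real-valued measurable function on $\R/2\pi\Z$. The
\emph{hopping operator} with symbol $h$ is the self-adjoint operator $T$ on
$\ell^2$ given by $\widehat{Tf}=h\hat f$. If $h(k)=\sum t_ne^{ink}$, then $T$ is
the convolution with the sequence $(t_n)$. We call $h$ \emph{admissible} if its
Cayley transform
\[
u:=\frac{h+i}{h-i}
\]
coincides a.e.~with an absolutely continuous function on the circle, and we then
denote by $\kappa$ the winding number of $u$ about the origin. A bounded symbol
is admissible exactly when it is absolutely continuous, and in that case
$\kappa=0$.

A \emph{stationary potential} is a shift invariant probability measure $\PP$ on
$\Omega=[-M,M]^\Z$, where $M<\infty$. It defines the random operator
\begin{equation}\label{e:H}
H_\omega=T+V_\omega,\qquad V_\omega\delta_j=\omega_j\delta_j .
\end{equation}
We call the potential \emph{non-degenerate} if the conditional law of $\omega_0$
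given $(\omega_j)_{j\ne0}$ is a.s.~not a point mass. For an i.i.d.~potential
this says only that $\omega_0$ is not a constant. A finite Markov chain with at
least two states and positive transition probabilities is another example.

The a.c.~part of a self-adjoint operator $H$ is unitarily equivalent to
multiplication by the variable in a direct integral over $(\R,\mathrm dE)$. We
denote the dimension of the fiber at $E$ by $N_H(E)$. Thus $H$ has purely
singular spectrum if and only if $N_H=0$ a.e.

\begin{thm}\label{t:even}
Let $h$ be admissible and even, and let the potential be stationary and
non-degenerate. Then a.s.~$H_\omega$ has no absolutely continuous spectrum.
\end{thm}

\begin{thm}\label{t:general}
Let $h$ be admissible, and assume that
\begin{equation}\label{e:tc}
[\chi,(T-i)^{-1}]\in\fS_1 .
\end{equation}
Let the potential be i.i.d.~and non-degenerate. Then a.s.
\[
N_{H_\omega}(E)=|\kappa|\qquad\text{for a.e. }E\in\R .
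\]
In particular, if $h$ is bounded, then a.s.~there is no absolutely continuous
spectrum.
\end{thm}

For nearest neighbor hopping the absence of a.c.~spectrum is part of Kotani's
theory \cite{Ko,Si}, and for i.i.d.~potentials localization holds without any
regularity of the distribution \cite{CKM}. These results rest on transfer
matrices, which are not available for general hopping of infinite range. Yeung
and Oono \cite{YO} conjectured that localization survives if the hopping decays
fast enough. Their numerical evidence included both uniformly distributed and
two-valued potentials.

The rigorous results for infinite range use additional properties of the
potential. Simon and Spencer \cite{SS} exclude a.c.~spectrum by a trace class
decoupling at high barriers. Aizenman and Molchanov \cite{AM} prove localization
at large disorder for regular distributions. Jak\v si\'c and Molchanov \cite{JM}
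reach arbitrary disorder, for rapidly decaying hopping and distributions with a
density, by building barriers out of small periodic potentials. Jiang and Shi
\cite{JS} have recently used such barriers for power-law hopping. Ammari and Qiu
\cite{AQ} treat a barely summable hopping with weak multiplicative disorder of
bounded density. For two-valued potentials the first localization results are
due to Liu, Shi and Zhang \cite{LSZ}. They concern a class of hoppings
satisfying a unique continuation principle, and the same paper shows that this
principle can fail.

As far as we know, it has remained open whether a two-valued potential of
arbitrary strength destroys the a.c.~spectrum, even for the hopping $|n|^{-3}$
considered in \cite{YO}. The first two corollaries answer this question.

\begin{cor}\label{c:power}
Let $h(k)=2\sum_{n\ge1}n^{-r}\cos nk$ with $r>0$, or let
$h(k)=(2-2\cos k)^s$ with $s\in\R$. Then for every non-degenerate stationary
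potential the spectrum of $H_\omega$ is a.s.~purely singular.
\end{cor}

\begin{cor}\label{c:complex}
Let $t_{-n}=\overline{t_n}$ be complex numbers with $t_n=O(|n|^{-r})$ for some
$r>3/2$. Then for every non-degenerate i.i.d.~potential the spectrum of
$H_\omega$ is a.s.~purely singular.
\end{cor}

The third corollary excludes ballistic motion. It applies to the hoppings of
Corollary \ref{c:complex}, and to $t_n=|n|^{-r}$ for every $r>1$.

\begin{cor}\label{c:motion}
In the setting of Theorem \ref{t:general} let $h$ be bounded. Then for every
$\eps>0$
\[
\lim_{t\to\infty}\E\sum_{|j|>\eps t}\bigl|(e^{-itH_\omega}\delta_0,\delta_j)\bigr|^2=0 .
\]
\end{cor}

\begin{rem}
Evenness cannot simply be dropped from Theorem \ref{t:even}. For
$h(k)=\cot(k/2)$ we have $u=e^{ik}$, and Theorem \ref{t:general} gives
a.c.~spectrum of multiplicity one on $\R$. Nor can non-degeneracy be replaced
by Kotani's condition that the potential is not determined by its past. Indeed,
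let $h(k)=2\cos2k$, choose a parity by tossing a coin, and let the potential
vanish on the sites of that parity and be i.i.d.~on the others. Then the free
Laplacian is a direct summand of $H_\omega$.
\end{rem}

\begin{rem}
We do not exclude singular continuous spectrum, so the full localization
conjecture for two-valued potentials is not settled here.
\end{rem}

The proof has two steps. In Section \ref{s:velocity} we show that, for any
stationary potential, the a.c.~subspace splits into waves that cross the whole
line from left to right and waves that cross it from right to left. In Section
\ref{s:pert} we compare two potentials that differ at one site. If waves of both
kinds visited that site at the same energy, the change would reflect one kind
into the other, which the first step forbids. The theorems and the corollaries
are deduced in Section \ref{s:proofs}.

\section{Asymptotic velocity}\label{s:velocity}

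Throughout this section $h$ is admissible and the potential is stationary. Since
$H_\omega$ may be unbounded, we work with the unitary operator
\[
U_\omega:=(H_\omega+i)(H_\omega-i)^{-1},
\]
which has the same reducing subspaces and the same a.c.~subspace as $H_\omega$.

The tools of this section are familiar. The algebra of covariant operators and
its derivation are described in \cite{BES}. The asymptotic velocity appears as a
time average in \cite{AK} for periodic operators and in \cite{Ka} for
quasiperiodic ones. The estimate showing that a.c.~states in one dimension move
ballistically is due to Guarneri \cite{Gu}. What we need is that integrability
of $u'$ is enough to run these arguments.

\subsection{Covariant operators}
Let $(\sigma\omega)_j=\omega_{j-1}$. Denote by $\cM$ the von Neumann algebra of
essentially bounded measurable families $A=(A_\omega)$ of operators on $\ell^2$
with $A_{\sigma\omega}=SA_\omega S^*$. It has the faithful normal tracial state
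\[
\tau(A):=\E\,(A_\omega\delta_0,\delta_0).
\]
Let $L^p(\cM)$, $p=1,2$, be the completion of $\cM$ in the norm
$\|A\|_p=\tau(|A|^p)^{1/p}$. We will use the standard inequalities
\begin{equation}\label{e:norms}
\|ABC\|_1\le\|A\|\,\|B\|_1\|C\|,\qquad
\E\|A_\omega\delta_j\|^2=\|A\|_2^2\le\|A\|\,\|A\|_1 .
\end{equation}
A self-adjoint element of $L^1(\cM)$ is a measurable covariant family of
possibly unbounded self-adjoint operators, and its functions are computed
separately for each $\omega$. A convolution with a bounded symbol $g$ belongs to
$\cM$, and its norm in $L^1(\cM)$ is the mean of $|g|$ over the circle.

The formula $\alpha_t(A):=e^{itX}Ae^{-itX}$ defines automorphisms of $\cM$ that
preserve $\tau$. They fix $V$, and they replace the symbol $g$ of a convolution
by $g(\,\cdot+t)$. We say that $A\in\cM$ is \emph{differentiable} if, as
$t\to0$, $\alpha_t(A)\to A$ in operator norm and $t^{-1}(\alpha_t(A)-A)$
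converges in $L^1(\cM)$. The limit is denoted by $\dot A$. By \eqref{e:norms},
products of differentiable elements are differentiable and obey the Leibniz
rule.

\begin{lm}\label{l:diff}
The family $U=(U_\omega)$ is differentiable. If \eqref{e:tc} holds, then
$[\chi,U_\omega]\in\fS_1$ for every $\omega$.
\end{lm}

\begin{proof}
Put $R=(H-i)^{-1}$ and $R_0=(T-i)^{-1}$, so that $U=I+2iR$. The resolvent
identities $R=R_0(I-VR)=(I-RV)R_0$ give
\begin{align*}
\alpha_t(R)-R&=\bigl(I-\alpha_t(R)V\bigr)\bigl(\alpha_t(R_0)-R_0\bigr)(I-VR),\\
[\chi,R]&=(I-RV)\,[\chi,R_0]\,(I-VR).
\end{align*}
The second line proves the second claim. The symbol $(u-1)/(2i)$ of $R_0$ is
absolutely continuous. So its translates converge uniformly and its difference
quotients converge in $L^1$, which means that $R_0$ is differentiable. The first
line now shows that $\alpha_t(R)\to R$ in norm, and then that $R$ is
differentiable.
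\end{proof}

\subsection{The velocity operator}
The point of the next lemma is that one operator $v$ serves for both signs of
$n$.

\begin{lm}\label{l:velocity}
Let $G\in\cM$ be unitary and differentiable, and write $\dot G=iGD$. Then the
averages
\[
D_N:=\frac1N\sum_{j=0}^{N-1}G^{-j}DG^j
\]
converge in $L^1(\cM)$ to a self-adjoint element $v$ commuting with $G$, and for
every $C>0$
\begin{equation}\label{e:velocity}
\lim_{t\to0}\ \sup_{n\in\Z,\ |nt|\le C}\bigl\|\alpha_t(G^n)-G^ne^{intv}\bigr\|_1=0 .
\end{equation}
\end{lm}

\begin{proof}
Differentiating $\alpha_t(G)^*\alpha_t(G)=I$ we get $D=D^*$. The map
$A\mapsto G^{-1}AG$ is unitary on $L^2(\cM)$ and isometric on $L^1(\cM)$, and
$L^2(\cM)$ is dense in $L^1(\cM)$. So von Neumann's ergodic theorem gives the
convergence of $D_N$ to a self-adjoint fixed point $v$ of this map.

Fix $\eps>0$ and choose $N$ with $\|D_N-v\|_1<\eps$. Put $A=\alpha_t(G)$ and
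$B=Ge^{itv}$. By the Leibniz rule for $A$ and by dominated convergence for $B$,
\[
A^N=G^N(I+itND_N)+o(t),\qquad B^N=G^N(I+itNv)+o(t)
\]
in $L^1(\cM)$. Hence $\|A^N-B^N\|_1\le2\eps N|t|$ for small $t$. Similarly
$\|A-B\|_1\le c|t|$ with $c$ independent of $t$. Write $n=mN+l$ with $m\in\Z$
and $0\le l<N$. Since $A$ and $B$ are unitary, telescoping gives, for either
sign of $m$,
\[
\|A^n-B^n\|_1\le|m|\,\|A^N-B^N\|_1+l\,\|A-B\|_1
\le2\eps(|n|+N)|t|+cN|t| .
\]
So the upper limit in \eqref{e:velocity} is at most $2\eps C$, and $\eps$ was
arbitrary.
\end{proof}

\subsection{Absence of reflection}
Fix a sequence of integers $n_k\to+\infty$. We call a unitary operator $U$ on
$\ell^2$ \emph{reflectionless} along this sequence if $\cH_\ac(U)$ is an
orthogonal sum $\cH_+\oplus\cH_-$ of reducing subspaces whose projections
$P_\pm$ satisfy
\begin{equation}\label{e:refl}
\lim_{k\to\infty}\|\chi U^{\pm n_k}f\|=\|P_\pm f\|,\qquad f\in\cH_\ac(U).
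\end{equation}
A state in $\cH_+$ is on the left in the remote past and on the right in the
remote future, and a state in $\cH_-$ does the opposite. Apart from the use of a
subsequence, this is the dynamical notion of Davies and Simon \cite{DS}. For
Jacobi matrices their notion agrees with the one used in Kotani's theory, see
\cite{BRS}.

\begin{prop}\label{p:refl}
There are a sequence $n_k\to+\infty$ and a measurable set $\Omega_0$ of
probability one such that $U_\omega$ is reflectionless along $(n_k)$ for every
$\omega\in\Omega_0$. Moreover, $P_\pm=\one_{(0,\infty)}(\pm v_\omega)P_\ac$,
where $v$ is given by Lemma \ref{l:velocity} with $G=U$.
\end{prop}

\begin{proof}
For $n\ne0$ let $Y_n=U^{-n}(X/n)U^n$. Then
$e^{isY_n}=U^{-n}\alpha_{s/n}(U^n)e^{isX/n}$, so by \eqref{e:velocity} and
\eqref{e:norms}
\[
\E\|(e^{isY_n}-e^{isv})\delta_j\|\to0\qquad\text{as }|n|\to\infty
\]
for all $s\in\R$ and $j\in\Z$. Put $Z_n=(Y_n-i)^{-1}-(v-i)^{-1}$ and
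$z_n=\sum_j2^{-|j|}\|Z_n\delta_j\|$. The formula
$(x-i)^{-1}=i\int_0^\infty e^{-s}e^{-isx}\dd s$ and dominated convergence show
that $\E z_n\to0$ as $|n|\to\infty$. Therefore
\[
z_n+z_{-n}+\frac1n\sum_{m=1}^nz_m
\]
tends to zero in mean as $n\to+\infty$, and so a.s.~along some sequence $n_k$.
Let $\Omega_0$ be a set of probability one on which this convergence holds and
$v_\omega$ commutes with $U_\omega$. Fix $\omega\in\Omega_0$. Since
$\|Z_n\|\le2$, we have for every $f\in\ell^2$
\begin{equation}\label{e:Z}
Z_{\pm n_k}f\to0,\qquad \frac1{n_k}\sum_{m=1}^{n_k}\|Z_mf\|\to0 .
\end{equation}

We claim that $\ker v\perp\cH_\ac$. The subspace $\ker v$ reduces $U$. If the
claim fails, it therefore contains a unit vector $f$ whose spectral measure is
at most $C\mathfrak m$ for some $C$. Parseval's identity then gives
\begin{equation}\label{e:time}
\sum_{m\in\Z}|(U^mf,\delta_j)|^2\le C,\qquad j\in\Z .
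\end{equation}
Let $0<\eps<1$. We have $(v-i)^{-1}f=if$, and $|(x-i)^{-1}-i|\ge\eps/2$ for
$|x|>\eps$. Hence
\[
\|\one_{\{|X|>\eps n_k\}}U^mf\|\le\frac2\eps\|Z_mf\|,\qquad1\le m\le n_k .
\]
Together with \eqref{e:Z} and \eqref{e:time} this yields
\[
1=\lim_{k\to\infty}\frac1{n_k}\sum_{m=1}^{n_k}\ \sum_{|j|\le\eps n_k}
|(U^mf,\delta_j)|^2\le2\eps C,
\]
which is false for small $\eps$. The claim is proved.

It follows that the projections $P_\pm$ in the statement add up to $P_\ac$. Let
$f\in\cH_\ac$. By \eqref{e:Z}, $Y_{\pm n_k}\to v$ in the strong resolvent sense.
So the spectral measures of $f$ for $Y_{\pm n_k}$ converge weakly to its
spectral measure for $v$, which has no atom at $0$. The number $\|\chi U^nf\|^2$
is the mass that the spectral measure for $Y_n$ gives to $[0,\infty)$ if $n>0$,
and to $(-\infty,0]$ if $n<0$. This proves \eqref{e:refl}.
\end{proof}

From now on $(n_k)$ and $\Omega_0$ are fixed. For $\omega\in\Omega_0$ let
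$w_j^\pm(\omega)=w_j^\pm(\omega,\cdot)$ be the density of the spectral measure
of $P_\pm\delta_j$ for $H_\omega$. It is the Lebesgue derivative of the spectral
measure of $\one_{(0,\infty)}(\pm v_\omega)\delta_j$. So it can be chosen
jointly measurable in $(\omega,E)$, and for each $E$ the law of
$w_j^\pm(\cdot,E)$ does not depend on $j$.

Let $N_\pm$ be the multiplicity function of $H_\omega$ on $\cH_\pm$. Then
$N_{H_\omega}=N_++N_-$. Since the vectors $P_\pm\delta_j$ span $\cH_\pm$, we
have $N_\pm=0$ a.e.~on the set where $w_j^\pm=0$ for all $j$.

\section{Trace class perturbations}\label{s:pert}

\subsection{Wave operators}
We use the following theorem of Birman and Krein \cite{BK}; see also \cite{Ya}.

\begin{thm}\label{t:BK}
Let $U$ and $U'$ be unitary operators with $U-U'\in\fS_1$. Then the limits
\[
W_\pm f=\lim_{n\to\pm\infty}(U')^{-n}U^nf,\qquad f\in\cH_\ac(U),
\]
exist and define unitary operators from $\cH_\ac(U)$ onto $\cH_\ac(U')$ with
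$W_\pm U=U'W_\pm$.
\end{thm}

Suppose in addition that $U'$ is reflectionless, with projections $P'_\pm$. As
$\|(U')^nW_\pm f-U^nf\|\to0$ for $n\to\pm\infty$, we get from \eqref{e:refl}
\begin{equation}\label{e:transfer}
\|P'_\pm W_\pm f\|=\lim_{k\to\infty}\|\chi U^{\pm n_k}f\|,\qquad f\in\cH_\ac(U).
\end{equation}

\subsection{Changing the potential at one site}

\begin{lm}\label{l:site}
Let $\omega,\omega'\in\Omega_0$ differ at the site $m$ and nowhere else. Then
the following hold up to sets of Lebesgue measure zero, the last two for each
choice of sign:
\begin{enumerate}
\item[(i)] $w_m^+(\omega)\,w_m^-(\omega)=0$;
\item[(ii)] $\{w_m^\pm(\omega)>0\}=\{w_m^\pm(\omega')>0\}$;
\item[(iii)] on the set $\{w_m^\pm(\omega)=0\}$ we have
$w_j^\pm(\omega)=w_j^\pm(\omega')$ for all $j$.
\end{enumerate}
\end{lm}

The proof needs the classical fact that a rank one perturbation scatters every
a.c.~state in its cyclic subspace. A short proof is given in Section
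\ref{s:app}.

\begin{lm}\label{l:rankone}
Let $H$ be self-adjoint with a cyclic vector $e$, and let
$H'=H+\lambda(\,\cdot\,,e)e$ with $\lambda\in\R\setminus\{0\}$. Let $W_\pm$ be
the wave operators for $U=(H+i)(H-i)^{-1}$ and $U'=(H'+i)(H'-i)^{-1}$. Then
$W_+-W_-$ is injective on $\cH_\ac(H)$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{l:site}]
We mark with a prime the objects belonging to $\omega'$. The difference $U-U'$
has rank one, so Theorem \ref{t:BK} applies. Both operators are reflectionless,
so \eqref{e:transfer} gives $W_+^*P'_+W_+=P_+$ and $W_-^*P'_-W_-=P_-$. Since
$P_++P_-=P_\ac$, and likewise for $U'$, each wave operator intertwines both
projections:
\begin{equation}\label{e:inter}
W_+P_\pm=P'_\pm W_+,\qquad W_-P_\pm=P'_\pm W_- .
\end{equation}

Let $\cK$ be the smallest subspace that reduces $H$ and contains $\delta_m$. It
is also the smallest such subspace for $H'$, and $H=H'$ on $\cK^\perp$. Hence
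$W_\pm$ act as the identity on $\cK^\perp\cap\cH_\ac$, and they map
$\cK_\ac:=\cK\cap\cH_\ac$ onto $\cK'_\ac:=\cK\cap\cH'_\ac$. By Lemma
\ref{l:rankone} the kernel of $W_+-W_-$ is exactly $\cK^\perp\cap\cH_\ac$. By
\eqref{e:inter} this kernel is invariant under $P_+$, and therefore so is its
complement $\cK_\ac$.

On $\cK_\ac$ the operator $H$ has simple spectrum and commutes with $P_+$. So
there is a Borel set $A$ such that $P_+=\one_A(H)$ and
$P_-=\one_{\R\setminus A}(H)$ on $\cK_\ac$. This proves (i). By \eqref{e:inter}
the same formulas, with the same $A$, hold for $P'_\pm$ on $\cK'_\ac$. The
vectors $P_\ac\delta_m$ and $P'_\ac\delta_m$ are cyclic for the unitarily
equivalent operators $H|\cK_\ac$ and $H'|\cK'_\ac$, so their spectral measures
have the same null sets. This proves (ii).

For (iii) fix a sign and put $B=\{w_m^\pm(\omega)=0\}$. The subspace
$\cL=\one_B(H)\cH_\pm$ reduces $H$ and is orthogonal to $\delta_m$, so
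$\cL\subset\cK^\perp$. Hence $H=H'$ on $\cL$, and by \eqref{e:inter}
\[
\one_B(H')\cH'_\pm=W_+\cL=\cL .
\]
So $\one_Bw_j^\pm(\omega)$ and $\one_Bw_j^\pm(\omega')$ are both the spectral
density of the projection of $\delta_j$ onto $\cL$.
\end{proof}

\subsection{Comparing the two directions}
The next lemma is a version of known results. A non-zero index forces
a.c.~spectrum by a theorem of Asch, Bourget and Joye \cite{ABJ}. The case of
index zero corresponds to the theorem of Treil and Liaw \cite{TL} that a
contractive trace class perturbation of a unitary operator has the same
a.c.~multiplicity as its adjoint; here the contraction is the compression of $U$
to a half-line. We prove the form that we need directly.

\begin{lm}\label{l:count}
Assume \eqref{e:tc}, and let $\omega\in\Omega_0$. Then a.e.~on $\R$
\[
N_++\max(-\kappa,0)=N_-+\max(\kappa,0),
\]
where both sides are allowed to be infinite.
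\end{lm}

\begin{proof}
By Lemma \ref{l:diff}, $[\chi,U]\in\fS_1$, so the compression of $U$ to
$\ran\chi$ is a Fredholm operator. Replacing $V$ by $yV$, $0\le y\le1$, we join
it by a norm continuous path of Fredholm operators to the Toeplitz operator with
symbol $u$. Its index is therefore $-\kappa$.

Put $\widetilde U=U\oplus S^{-\kappa}$ and $\widetilde\chi=\chi\oplus\chi$. If
$\kappa\ne0$, then $S^{-\kappa}$ has Lebesgue spectrum of multiplicity
$|\kappa|$, and it moves every state to the left if $\kappa>0$ and to the right
if $\kappa<0$. So $\widetilde U$ is reflectionless with respect to
$\widetilde\chi$. After the Cayley change of variable, the two sides of the
asserted identity are its multiplicities on $\widetilde\cH_+$ and
$\widetilde\cH_-$.

Let $C_{\rm r}$ and $C_{\rm l}$ be the compressions of $\widetilde U$ to
$\ran\widetilde\chi$ and to $\ker\widetilde\chi$. Then
$\widetilde U-C_{\rm r}\oplus C_{\rm l}\in\fS_1$. The index of $C_{\rm r}$ is
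zero by construction, and hence so is that of $C_{\rm l}$. For $C=C_{\rm r}$ or
$C_{\rm l}$ the partial isometry in the polar decomposition can thus be extended
to a unitary operator, $U_{\rm r}$ or $U_{\rm l}$ respectively. Also
$I-|C|=(I+|C|)^{-1}(I-C^*C)\in\fS_1$. Consequently
\[
\widetilde U-U_{\rm r}\oplus U_{\rm l}\in\fS_1 .
\]
The operator $U_{\rm r}\oplus U_{\rm l}$ commutes with $\widetilde\chi$, so for
this pair \eqref{e:transfer} reads
$\|\widetilde P_\pm W_\pm f\|=\|\widetilde\chi f\|$. This means that $W_\pm$
maps $\cH_\ac(U_{\rm r})$ onto $\widetilde\cH_\pm$. So the restrictions of
$\widetilde U$ to $\widetilde\cH_+$ and to $\widetilde\cH_-$ are both unitarily
equivalent to the a.c.~part of $U_{\rm r}$.
\end{proof}

\section{Proof of main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:even}: even symbols}
Fix a site $j$. For almost every choice of $(\omega_l)_{l\ne j}$ the conditional
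law of $\omega_j$ is not a point mass, and it is carried by the values for which
$\omega\in\Omega_0$. So for almost every $\omega\in\Omega_0$ there is
$\omega'\in\Omega_0$ differing from $\omega$ exactly at $j$. By Lemma
\ref{l:site}(i) there is a set $\Omega_1\subset\Omega_0$ of probability one such
that
\begin{equation}\label{e:disjoint}
w_j^+(\omega)\,w_j^-(\omega)=0\quad\text{a.e.},\qquad j\in\Z,\ \omega\in\Omega_1 .
\end{equation}
So far we have not used that $h$ is even.

Let $J$ be complex conjugation in $\ell^2$. Since $h$ is even, $J$ commutes with
$H_\omega$, and so $JU_\omega J=U_\omega^{-1}$. For a Borel set $B$ the vector
$f=\one_B(H_\omega)P_\ac\delta_j$ satisfies $Jf=f$. Hence
$\|\chi U_\omega^nf\|=\|\chi U_\omega^{-n}f\|$, and \eqref{e:refl} gives
\[
\int_Bw_j^+\dd E=\|P_+f\|^2=\|P_-f\|^2=\int_Bw_j^-\dd E .
\]
Thus $w_j^+=w_j^-$ a.e. By \eqref{e:disjoint} both vanish, so $P_\ac\delta_j=0$
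for all $j\in\Z$ and $\omega\in\Omega_1$.\hfill\qed

\subsection{Proof of Theorem \ref{t:general}: general symbols}
Without the symmetry, \eqref{e:disjoint} leaves open the possibility that the
two kinds of waves occupy different sites. To rule this out we extend
\eqref{e:disjoint} to pairs of potentials. Call $\eta$ a \emph{mixture} of
$\omega$ and $\omega'$ if $\eta_l\in\{\omega_l,\omega'_l\}$ for every $l$.

\begin{lm}\label{l:mix}
Let $\omega$ and $\omega'$ differ at finitely many sites, and let all their
mixtures belong to $\Omega_1$. Then $w_j^+(\omega)\,w_j^-(\omega')=0$ a.e.~for
every $j$.
\end{lm}

\begin{proof}
We use induction on the number of sites at which the two sequences differ. If
there are none, this is \eqref{e:disjoint}. Otherwise let $m$ be such a site.
Exchange the values of $\omega$ and $\omega'$ at $m$, and call the resulting
sequences $\eta$ and $\eta'$ respectively. The induction hypothesis applies to
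the pairs $(\eta,\omega')$ and $(\omega,\eta')$, so for all $j$
\begin{equation}\label{e:ind}
w_j^+(\eta)\,w_j^-(\omega')=0,\qquad w_j^+(\omega)\,w_j^-(\eta')=0
\qquad\text{a.e.}
\end{equation}
Take $j=m$ in the first identity and apply Lemma \ref{l:site}(ii) to $\omega$
and $\eta$. We find that at almost every $E$ either $w_m^+(\omega)=0$ or
$w_m^-(\omega')=0$. By Lemma \ref{l:site}(iii), for all $j$ we have
$w_j^+(\omega)=w_j^+(\eta)$ in the first case and
$w_j^-(\omega')=w_j^-(\eta')$ in the second. In both cases \eqref{e:ind} gives
the result.
\end{proof}

We can now finish the proof of the theorem. Let
$A_E^\pm=\{\omega:w_0^\pm(\omega,E)>0\}$, and let $\mathcal F_L$ be the
$\sigma$-algebra generated by $\omega_l$, $|l|>L$. Let $\omega'$ be obtained
from $\omega$ by independently resampling the values at the sites $|l|\le L$.
The potential is i.i.d., so each of the finitely many ways of mixing $\omega$
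and $\omega'$ produces a sequence with law $\PP$. Hence a.s.~all mixtures belong
to $\Omega_1$. By Lemma \ref{l:mix} and Fubini's theorem, for a.e.~$E$ and all
$L$
\[
\E\bigl[\PP(A_E^+\mid\mathcal F_L)\,\PP(A_E^-\mid\mathcal F_L)\bigr]
=\operatorname{Prob}\{\omega\in A_E^+,\ \omega'\in A_E^-\}=0 .
\]
Let $L\to\infty$. The reverse martingale theorem and Kolmogorov's zero--one law
give $\PP(A_E^+)\,\PP(A_E^-)=0$.

The law of $w_j^\pm(\cdot,E)$ does not depend on $j$. So for a.e.~$E$ there is a
sign for which a.s.~$w_j^\pm(\omega,E)=0$ for all $j$. Using Fubini's theorem
again, we get that a.s.
\[
\min(N_+,N_-)=0\qquad\text{a.e.~on }\R .
\]
If $\kappa\ge0$, Lemma \ref{l:count} says that $N_+=N_-+\kappa$, so $N_-=0$ and
$N_+=\kappa$. If $\kappa<0$, we get in the same way $N_+=0$ and $N_-=-\kappa$.
In both cases $N_{H_\omega}=N_++N_-=|\kappa|$.\hfill\qed

\subsection{Proof of the corollaries}

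\begin{proof}[Proof of Corollary \ref{c:power}]
Both symbols are even. The second is clearly monotone and continuously
differentiable on $(0,\pi]$. So is the first, because for $0<k<2\pi$
\[
2\sum_{n\ge1}\frac{\cos nk}{n^r}
=\frac1{\Gamma(r)}\int_0^\infty y^{r-1}
\Bigl(\frac{1-e^{-2y}}{1-2e^{-y}\cos k+e^{-2y}}-1\Bigr)\dd y .
\]
In both cases $\arctan h$ is bounded, monotone and continuously differentiable
on $(0,\pi]$. Being even, it extends to an absolutely continuous function on the
circle. Since $u=-\exp(-2i\arctan h)$, the symbol is admissible, and Theorem
\ref{t:even} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:complex}]
We have $\sum n^2|t_n|^2<\infty$, so $h$ is absolutely continuous. Up to signs,
the two non-zero blocks of $[\chi,T]$ are the Hankel matrix
$(t_{j+l+1})_{j,l\ge0}$ and its adjoint. The trace norm of a matrix is at most
the sum of the $\ell^2$ norms of its rows, which here are $O((j+1)^{1/2-r})$.
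So $[\chi,T]\in\fS_1$. For bounded $T$ this is equivalent to \eqref{e:tc}, and
Theorem \ref{t:general} applies with $\kappa=0$.
\end{proof}

For $t_n=|n|^{-r}$ the same Hankel matrix is positive, being an integral of the
rank one matrices $(e^{-(j+l+1)y})_{j,l}$ against a positive weight. Its trace
is $\sum_j(2j+1)^{-r}$. So this hopping satisfies \eqref{e:tc} for every $r>1$,
as stated before Corollary \ref{c:motion}.

For the last corollary we need a theorem of Carey and Pincus \cite{CP}: a
bounded self-adjoint operator with purely singular spectrum differs by a trace
class operator from a self-adjoint operator with an orthonormal basis of
eigenvectors.

\begin{proof}[Proof of Corollary \ref{c:motion}]
Now $T$ is bounded and differentiable, and $[\chi,T]\in\fS_1$. By Duhamel's
formula $G:=e^{-iH}$ is differentiable, and the trace norm of $[\chi,G_\omega]$
is at most that of $[\chi,T]$. Let $D$ and $v$ be given by Lemma
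\ref{l:velocity} for this $G$. We will show that $v=0$.

First, for every $A\in\cM$
\begin{equation}\label{e:current}
\tau(A\dot G)=i\,\E\tr\bigl(A_\omega[\chi,G_\omega]\bigr).
\end{equation}
Indeed, if the matrix $A(j,l)=(A\delta_l,\delta_j)$ has finitely many non-zero
diagonals, both sides equal $i\sum_ll\,\E[A(0,l)G(l,0)]$. On the right this
follows from covariance and from $\sum_j(\chi(j+l)-\chi(j))=l$. For general $A$
the Fej\'er means of $t\mapsto\alpha_t(A)$ at $t=0$ are uniformly bounded
elements of $\cM$ of this kind. They converge strongly to $A_\omega$ for almost
every $\omega$, and both sides of \eqref{e:current} pass to the limit.

Take $A=QG^*$ with $Q=\operatorname{sgn}v$. Since $Q$ commutes with $G$, we have
$\tau(QD)=\tau(QD_N)$ for all $N$, so $\tau(QD)=\tau(Qv)=\|v\|_1$. Thus
\eqref{e:current} becomes
\[
\|v\|_1=\E\tr[B_\omega,G_\omega],\qquad B_\omega:=Q_\omega G_\omega^*\chi .
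\]
By Theorem \ref{t:general}, the theorem of Carey and Pincus, and Duhamel's
formula, a.s.~$G_\omega=G_0+K$, where $K\in\fS_1$ and $G_0$ is diagonal in some
orthonormal basis. Then $\tr[B_\omega,K]=0$, and $[B_\omega,G_0]$ is a trace
class operator with zero diagonal in that basis. Hence $v=0$.

Write $e^{-itH}=G^ne^{-iyH}$ with $n=\lfloor t\rfloor$. By \eqref{e:velocity},
and since $\|\alpha_\theta(e^{-iyH})-e^{-iyH}\|\le\|\alpha_\theta(T)-T\|$ for
$0\le y\le1$, we get for every $s\in\R$
\[
\E\|(e^{isX/t}-I)e^{-itH_\omega}\delta_0\|^2
=\|\alpha_{s/t}(e^{-itH})-e^{-itH}\|_2^2\to0\qquad\text{as }t\to\infty .
\]
By L\'evy's continuity theorem the averaged distribution of $X/t$ in the state
$e^{-itH_\omega}\delta_0$ converges weakly to the point mass at $0$.
\end{proof}

\section{Appendix: Scattering by a rank one perturbation}\label{s:app}

Lemma \ref{l:rankone} can be read off from the formula for the scattering matrix
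of a rank one perturbation, see \cite{Ya}. Here is a direct argument.

\begin{proof}[Proof of Lemma \ref{l:rankone}]
By the resolvent identity
\[
U-U'=(\,\cdot\,,a)\,U'b,\qquad a:=(H+i)^{-1}e,\quad b:=2i\lambda(H'+i)^{-1}e .
\]
The vector $e$ is cyclic for both $H$ and $H'$. Hence $a$ is cyclic for $U$ and
$b$ is cyclic for $U'$. Telescoping, we obtain for $f\in\cH_\ac(U)$ and any $g$
\begin{equation}\label{e:tele}
\bigl((W_+-W_-)f,g\bigr)=\sum_{n\in\Z}(U^nf,a)\,\overline{((U')^ng,b)} .
\end{equation}

The kernel of $W_+-W_-$ reduces $U$. If it is non-trivial, it contains a vector
$f\ne0$ with spectral measure $\rho\,\mathfrak m$, where $\rho$ is bounded. In
the spectral representation of $U$ with $a=1$ we have $\rho=|f|^2w$, where
$w\in L^1(\mathfrak m)$ is the density of the a.c.~part of the spectral measure
of $a$. So
\[
(U^nf,a)=\int\xi^n\varphi(\xi)\dd\mathfrak m(\xi),\qquad\varphi:=fw .
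\]
Here $|\varphi|^2=\rho w$, so $\varphi\in L^2(\mathfrak m)$, and $\varphi\ne0$
exactly where $\rho\ne0$. The vector $W_+f$ has the same spectral measure
$\rho\,\mathfrak m$ for $U'$. Therefore in the same way
$((U')^nW_+f,b)=\int\xi^n\psi\dd\mathfrak m$, where $\psi\in L^2(\mathfrak m)$
and $\psi\ne0$ exactly where $\rho\ne0$.

Put $g=\gamma(U')W_+f$ in \eqref{e:tele}, with $\gamma$ a bounded Borel
function. By Parseval's identity
$\int\varphi\,\overline{\gamma\psi}\dd\mathfrak m=0$. As $\gamma$ is arbitrary,
$\varphi\overline\psi=0$ a.e. Hence $\rho=0$ a.e., which contradicts $f\ne0$.
\end{proof}

\end{document}
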